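\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,indentfirst}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\def\diag{\operatorname{diag}}
\def\Span{\operatorname{Span}}
\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\Imm{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\sloppy
\hfill{16W99, 16S50 (MSC2020)}
\begin{center}
{\Large A short proof of the classification of extremal\\[2pt]
Rota---Baxter operators on matrix algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
V.~Gubarev proved that, over a field $F$ of characteristic zero, $M_n(F)$ carries essentially one Rota---Baxter operator of a given weight with minimal polynomial of degree $2n-1$.
We give a short proof which uses only the defining identity and elementary linear algebra.
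For weight zero and $n\geq3$, the proof needs only the weaker hypothesis $R(1)^{n-1}\neq0$.
\end{abstract}

\section{Introduction}

Fix a field $F$ and a scalar $\lambda\in F$.
By a Rota---Baxter operator (RB-operator) of weight~$\lambda$ on an $F$-algebra $A$ one means a linear map $R\colon A\to A$ with
\begin{equation}\label{RB}
R(x)R(y) = R(R(x)y+xR(y)+\lambda xy),\quad x,y\in A.
\end{equation}
The identity goes back to G.~Baxter~\cite{Baxter}; the monograph~\cite{Guo} surveys its history and applications.

On the matrix algebra, RB-operators encode the solutions of the associative Yang---Baxter equation and of its weighted version~\cite{Aguiar,Unital,ZGZ}.
Explicit lists exist for small orders, see~\cite{BGP,M3,M3Zero}.
For arbitrary $n$ and in characteristic zero, the minimal polynomial $m_R$ of an RB-operator on $M_n(F)$ has degree at most $2n-1$~\cite{Unital,Spectrum}.
Operators attaining this bound are called extremal.

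The standard extremal operators, of weights $0$ and $1$ respectively, are
\begin{equation}\label{eq:B0}
B_0(e_{ij}) = \begin{cases}
 \sum\limits_{k\geq0}e_{i+k,j+k+1},  & i\leq j,\\
 -\sum\limits_{k\geq1}e_{i-k,j-k+1}, & i>j,
\end{cases}
\end{equation}
and
\begin{equation}\label{eq:B1}
B_1(e_{ij}) = \begin{cases}
 \sum\limits_{k\geq1}e_{i+k,j+k},& i\geq j,\\
 -\sum\limits_{k\geq0}e_{i-k,j-k},& i<j.
\end{cases}
\end{equation}
Here and below, a matrix unit with an index outside $\{1,\ldots,n\}$ is zero.
These operators come from the B\'ezout operator in the work of O.~Ogievetsky and T.~Popov~\cite{OP}, and they show in~\cite{Unital,Spectrum} that the bound is sharp.

In 2026, V.~Gubarev~\cite[Theorem~1.1]{Extremal} proved that there are no other extremal operators, up to the natural symmetries.
The purpose of this note is to simplify his proof.
We call $R$ and $\psi^{-1}R\psi$ \emph{conjugate} if $\psi$ is an inner automorphism of $M_n(F)$, possibly composed with the transpose, and we put $\phi(R)=-R-\lambda\id$.

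\begin{theorem}[\cite{Extremal}]\label{thm:main}
Suppose that $F$ has characteristic zero and that an RB-operator $R$ of weight $\lambda$ on $M_n(F)$ satisfies $\deg m_R\geq 2n-1$.

a) For $\lambda=0$, the operator $R$ is conjugate to $B_0$.

b) For $\lambda\neq0$, one of the operators $R$, $\phi(R)$ is conjugate to $\lambda B_1$.
\end{theorem}

The minimal polynomials of $B_0$ and $B_1$ have degree $2n-1$.
So, by assuming an inequality, we also reprove the bound $\deg m_R\leq 2n-1$.
Part a) will be deduced from a stronger statement.

\begin{theorem}\label{thm:regular}
Suppose that $F$ has characteristic zero and $n\geq2$.
Every RB-operator $R$ of weight zero on $M_n(F)$ with $R(1)^{n-1}\neq0$ and $R^2\neq0$ is conjugate to~$B_0$.
\end{theorem}

For $n\geq3$ the condition $R^2\neq0$ is automatic, since $2R^2(1)=R(1)^2$.
For $n=2$ it excludes the operator $x\mapsto xe_{12}$.
The case of $M_3(\mathbb{C})$ is~\cite[Lemma~2]{M3Zero}.

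We keep the outline of~\cite{Extremal}: in weight zero, find the image and the kernel and invert $R$ to a derivation; in nonzero weight, write $R$ as a geometric series in two shifts.
The steps themselves change as follows.

In weight zero, the image is found in~\cite{Extremal} from a grading property of~$R$ and a dimension bound, both taken from~\cite{Unital}, a dimension count in $F[s,t]/(s^n,t^n)$, and Meshulam's theorem~\cite{Meshulam} on spaces of singular matrices.
We replace all of this by one observation: up to conjugation, the matrices in $\ker R$ supported in the first row form a line (Lemma~\ref{lem:image}).
The derivation is then implemented by an explicit map~$S$ (Lemma~\ref{lem:S}).
Iterating $S$ gives the basis in which $R=B_0$, so the block computations and the normalizing differential equation of~\cite{Extremal} are not needed.

In nonzero weight, the proof in~\cite{Extremal} starts from known descriptions of $m_R$, of $R(1)$, and of RB-operators on a sum of fields~\cite{Unital,Spectrum,Fields}.
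We get what is needed from a single chain of eigenvalues (Lemma~\ref{lem:chain}).
The remaining step (Lemma~\ref{lem:shifts}) is a shortened form of~\cite[Lemmas~5.1 and~5.2]{Extremal}.

Neither case uses the classification on $M_2(F)$.
The references below serve only to give credit; no cited result is assumed.

\section{AI usage}

This note, including its proofs, was written by the AI system Claude, starting from the text of~\cite{Extremal}.
No computer algebra system or proof assistant was used.

\section{Preliminaries}

From now on, $F$ has characteristic zero, $A=M_n(F)$, and $R$ is an RB-operator of weight $\lambda$ on~$A$.
We write $1$ for the identity matrix and put
$$
a=R(1),\qquad \ell(x)=ax,\qquad \rho(x)=xa.
$$

The following standard facts are immediate from~\eqref{RB}.
The operator $\phi(R)$ and all conjugates of $R$ are RB-operators of weight~$\lambda$, and $\lambda^{-1}R$ has weight~$1$ if $\lambda\neq0$.
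If $C$ is an $R$-invariant subalgebra, then so is $R(C)$; hence every $\Imm R^k$ is a subalgebra.
If $\lambda=0$, then $\ker R$ is stable under left and right multiplication by $\Imm R$.

The next lemma is known: compare a) with~\cite[Lemma~3.9]{Extremal}, and b) with~\cite{Miller} and~\cite[Main Theorem]{Spectrum}.

\begin{lemma}\label{lem:comm}
a) For every polynomial $f$,
$$
[\ell,f(R)]=[\rho,f(R)]=f'(R)\,R(R+\lambda\id).
$$

b) We have $m_R(X)=X^p(X+\lambda)^q$ for some $p,q\geq0$.
\end{lemma}

\begin{proof}
Setting $x=1$ or $y=1$ in~\eqref{RB} gives $[\ell,R]=[\rho,R]=R(R+\lambda\id)$.
This operator commutes with $R$, so a) follows by the Leibniz rule.

Taking $f=m_R$, we see that $m_R$ divides $m_R'\cdot X(X+\lambda)$.
In characteristic zero, each irreducible factor of $m_R$ has smaller multiplicity in $m_R'$ than in $m_R$.
It must therefore divide $X(X+\lambda)$.
\end{proof}

If $n=1$, then $R=0$ or $\phi(R)=0$ by Lemma~\ref{lem:comm}b, while $B_0=B_1=0$.
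This settles Theorem~\ref{thm:main} for $n=1$, and we assume $n\geq2$ in what follows.

\section{Weight zero}

Let $\lambda=0$. We begin with two known properties of $a$, see~\cite{Guo,Unital}.

\begin{lemma}\label{lem:unit}
a) The matrix $a$ is nilpotent, and $R(a^k)=a^{k+1}/(k+1)$ for $k\geq0$.

b) If $R^{2n-2}\neq0$, then $a^{n-1}\neq0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comm}, $R$ is nilpotent and $[\ell,R^k]=kR^{k+1}$.
Evaluating at $1$, we get $aR^k(1)=(k+1)R^{k+1}(1)$.
Thus $a^k=k!\,R^k(1)$, which gives a).

Commuting $R$ with $\ell$ a total of $m$ times, we obtain
$$
m!\,R^{m+1}=\sum_{i=0}^m(-1)^i\binom mi\,\ell^{m-i}R\,\ell^{i}.
$$
For $m=2n-3$, every summand contains the factor $\ell^{n-1}$. This proves b).
\end{proof}

Let $e_1,\ldots,e_n$ be the standard basis of $F^n$, and put
$$
N=e_{12}+\ldots+e_{n-1,n},\qquad W=\Span\{e_1,\ldots,e_{n-1}\}=\ker N^{n-1},
$$
$$
B=\{x\mid xF^n\subseteq W\},\qquad K=\{x\mid xW=0\},\qquad P=\{x\mid xW\subseteq W\}.
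$$
So $B$ consists of the matrices with zero last row, $K$ of those supported in the last column, and $P$ of those with $x_{nj}=0$ for $j<n$.
The dimensions are $n^2-n$, $n$, and $n^2-n+1$, respectively.

\begin{lemma}\label{lem:image}
If $a^{n-1}\neq0$ and $R^2\neq0$, then, after a conjugation, $R(1)=N$, $\ker R=K$, and $\Imm R=B$.
\end{lemma}

\begin{proof}
Since $a$ is nilpotent and $a^{n-1}\neq0$, we may take $a=N$.
By Lemma~\ref{lem:unit}a,
$$
R(e_{1n})=R(N^{n-1})=0,\qquad R(e_{1,n-1})+R(e_{2n})=R(N^{n-2})\neq0.
$$
The antiautomorphism $e_{ij}\mapsto e_{n+1-j,n+1-i}$ fixes $N$ and swaps $e_{1,n-1}$ with $e_{2n}$.
So we may assume $R(e_{1,n-1})\neq0$.

Let $H=\ker\ell$ be the space of matrices supported in the first row. We claim that
\begin{equation}\label{eq:line}
H\cap\ker R=Fe_{1n}.
\end{equation}
Indeed, $H\cap\ker R$ is stable under right multiplication by $N\in\Imm R$, which moves the entries one step to the right.
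If it contained a matrix outside $Fe_{1n}$, it would contain $\alpha e_{1,n-1}+\beta e_{1n}$ with $\alpha\neq0$, and hence $e_{1,n-1}$. This is a contradiction.

The operator $\ell$ preserves $\ker R$ and satisfies $\ell^n=0$.
By~\eqref{eq:line}, its kernel on $\ker R$ is one-dimensional. Hence $\dim\ker R\leq n$.

Put $I=F1+\Imm R$.
The sum is direct, because $R(x)=1$ would give $1=R(x)R(x)=R(2x)=2$.
Thus $\dim I\geq n^2-n+1=\dim P$.
On the other hand, for $b\in I$ we have $e_{1n}b\in H\cap\ker R$, and by~\eqref{eq:line} this means $b\in P$.
Therefore $I=P$ and $\dim\ker R=n$.

Now every $e_{1i}$ lies in $I$.
So for $x\in\ker R$ we have $e_{1i}x\in H\cap\ker R=Fe_{1n}$ for all $i$, that is, $x\in K$.
Comparing dimensions, we get $\ker R=K$.

Finally, as $R^2\neq0$, some $b\in\Imm R$ lies outside $K$.
It has an entry $b_{st}\neq0$ with $t<n$, and $s<n$ since $b\in P$.
Being an ideal of $I=P$, the image of $R$ contains $e_{is}be_{tj}=b_{st}e_{ij}$ for all $i<n$ and all $j$.
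So $B\subseteq\Imm R$, and the dimensions agree.
\end{proof}

The next proof is the classical rank-one argument for implementing a derivation, see, e.\,g.,~\cite{Chernoff}.

\begin{lemma}\label{lem:S}
If $\ker R=K$ and $\Imm R=B$, then there is a linear map $S\colon W\to F^n$ such that
\begin{equation}\label{eq:S}
xw=R(x)Sw-SR(x)w,\quad x\in A,\ w\in W.
\end{equation}
\end{lemma}

\begin{proof}
For $b=R(x)\in B$, let $\delta(b)\colon W\to F^n$ be the restriction of $x$ to $W$.
It depends only on $b$, since $\ker R=K$.
By~\eqref{RB},
$$
\delta(bc)e_1=b\,\delta(c)e_1+\delta(b)\,ce_1,\quad b,c\in B.
$$
For $w\in W$, let $c_w\in B$ have first column $w$ and all other columns zero, and define $Sw=-\delta(c_w)e_1$.
Since $bc_w=c_{bw}$ and $c_we_1=w$, the choice $c=c_w$ gives $-Sbw=-bSw+\delta(b)w$, which is~\eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:regular} and~\ref{thm:main}a]
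Under the hypothesis of Theorem~\ref{thm:main}a, $R^{2n-2}\neq0$ by Lemma~\ref{lem:comm}b.
Then $R^2\neq0$, and $a^{n-1}\neq0$ by Lemma~\ref{lem:unit}b.
So it suffices to prove Theorem~\ref{thm:regular}.

Apply Lemmas~\ref{lem:image} and~\ref{lem:S}.
For $x=1$, equality~\eqref{eq:S} reads $NS-SN=\id$ on $W$.
Put $v_1=e_1$ and $v_{i+1}=Sv_i$ for $i<n$.
By induction, these vectors are defined and satisfy $Nv_{i+1}=iv_i$.
Indeed, the earlier relations and $Nv_1=0$ give $N^iv_i=0$, so $v_i\in W$, and then $Nv_{i+1}=SNv_i+v_i=iv_i$.
As $N^{i-1}v_i\neq0=N^iv_i$, the vectors $v_1,\ldots,v_n$ form a basis of $F^n$, and the first $n-1$ of them span~$W$.

Write all matrices in this basis and extend $S$ by $Sv_n=0$.
Then $B$ and $K$ keep their matrix form, and $S=e_{21}+\ldots+e_{n,n-1}$.
By~\eqref{eq:B0}, $B_0$ vanishes on $K$, and cancellation of the two sums gives
$$
B_0(e_{ij}S-Se_{ij})=B_0(e_{i,j-1})-B_0(e_{i+1,j})=e_{ij},\quad 1\leq i<n,\ 1\leq j\leq n.
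$$
Thus $B_0(bS-Sb)=b$ for all $b\in B$.
Now take any $x\in A$ and put $b=R(x)$.
By~\eqref{eq:S}, $x-(bS-Sb)\in K$, whence $B_0(x)=b=R(x)$.
\end{proof}

\section{Nonzero weight}

Let $R$ satisfy the hypothesis of Theorem~\ref{thm:main}b.
Dividing by $\lambda$, we assume $\lambda=1$.
Then $m_R(X)=X^p(X+1)^q$ with $p+q\geq2n-1$.
Since $\phi$ swaps $p$ and $q$, we may also assume $p\geq n$.

We have $A=A_0\oplus A_1$, where
$$
A_0=\ker R^p,\qquad A_1=\ker(R+\id)^q=\Imm R^p.
$$
In particular, $A_1$ is a subalgebra.
Both summands are invariant under $\ell$ and $\rho$, by Lemma~\ref{lem:comm}a with $f=X^p$ and $f=(X+1)^q$.
As in~\cite{Extremal}, consider the operators
$$
\Phi=R(R+\id)^{-1}\ \text{ on }A_0,\qquad \Psi=(R+\id)R^{-1}\ \text{ on }A_1.
$$
They are nilpotent of indices $p$ and $q$, respectively.
Since $\Phi=\id-(R+\id)^{-1}$ and $\Psi=\id+R^{-1}$, Lemma~\ref{lem:comm}a and the rule $[\ell,T^{-1}]=-T^{-1}[\ell,T]T^{-1}$ give
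\begin{equation}\label{eq:ladder}
[\ell,\Phi]=[\rho,\Phi]=\Phi,\qquad [\ell,\Psi]=[\rho,\Psi]=-\Psi.
\end{equation}

\begin{lemma}\label{lem:chain}
We have $p=n$, and $a=\diag\{\gamma,\gamma+1,\ldots,\gamma+n-1\}$ in a suitable basis of $F^n$, for some $\gamma\in F$.
In any such basis, each matrix unit lies in $A_0$ or in $A_1$, and
$$
\Phi(e_{ij})\in Fe_{i+1,j+1}\ \text{ if }e_{ij}\in A_0,\qquad
\Psi(e_{ij})\in Fe_{i-1,j-1}\ \text{ if }e_{ij}\in A_1.
$$
\end{lemma}

\begin{proof}
Over the algebraic closure of $F$, choose a generalized eigenvector $x$ of $\ell|_{A_0}$ with $\Phi^{p-1}(x)\neq0$, and let $\gamma$ be its eigenvalue.
By~\eqref{eq:ladder}, $\Phi^k(x)$ is a generalized eigenvector with eigenvalue $\gamma+k$ for $0\leq k<p$.
Every eigenvalue of $\ell$ is an eigenvalue of $a$, so the $n\times n$ matrix $a$ has the $p\geq n$ distinct eigenvalues $\gamma,\ldots,\gamma+p-1$.
Hence $p=n$.
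The equality $\tr a=n\gamma+\binom n2$ shows that $\gamma\in F$, so $a$ takes the stated form over~$F$.

The joint eigenspaces of $\ell$ and $\rho$ are now the lines $Fe_{ij}$, with the pairs of eigenvalues $(\gamma+i-1,\gamma+j-1)$.
So the invariant subspaces $A_0$ and $A_1$ are spanned by matrix units, and the last assertion follows from~\eqref{eq:ladder}.
\end{proof}

To compute the coefficients, we use the set
$$
\Gamma=\{(R(x),R(x)+x)\mid x\in A\}\subseteq A\times A,
$$
which goes back to F.~Atkinson~\cite{Atkinson}.
It is a subalgebra: by~\eqref{RB}, the product of the pairs attached to $x$ and $y$ is the pair attached to $R(x)y+xR(y)+xy$.
Both entries of the pair attached to $x$ lie in $A_i$ exactly when $x\in A_i$. Therefore
\begin{equation}\label{eq:graphs}
\begin{aligned}
\Gamma\cap(A_0\times A_0)&=\{(\Phi(y),y)\mid y\in A_0\},\\
\Gamma\cap(A_1\times A_1)&=\{(y,\Psi(y))\mid y\in A_1\}.
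\end{aligned}
\end{equation}
The second set is a subalgebra, so $\Psi$ is multiplicative.

\begin{lemma}\label{lem:shifts}
After a conjugation, $e_{ij}\in A_0$ and $\Phi(e_{ij})=e_{i+1,j+1}$ for $i\geq j$, while $e_{ij}\in A_1$ and $\Psi(e_{ij})=e_{i-1,j-1}$ for $i<j$.
\end{lemma}

\begin{proof}
Take the basis from Lemma~\ref{lem:chain}.
We have $\Phi^{n-1}\neq0$, and $e_{11}$ is the only matrix unit whose indices can be raised $n-1$ times.
Hence all $e_{jj}$ lie in $A_0$, and $\Phi(e_{jj})\neq0$ for $j<n$.

Since $q\geq n-1$, there is $e_{ij}\in A_1$ with $\Psi^{n-2}(e_{ij})\neq0$.
Here $i,j\geq n-1$ and $i\neq j$.
Conjugating by the transpose if necessary, we may assume that this unit is $e_{n-1,n}$.
Its successive images under $\Psi$ are nonzero multiples of $e_{n-2,n-1},\ldots,e_{12}$, and rescaling the basis vectors turns them into these matrix units.
Neither conjugation changes~$a$.
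So $e_{i,i+1}\in A_1$ and $\Psi(e_{i,i+1})=e_{i-1,i}$ for $1\leq i<n$.
Taking products, we obtain the assertion for $i<j$.

If $i>j$, then $e_{ij}\in A_0$, since otherwise $e_{jj}=e_{ji}e_{ij}\in A_1$.
For $i=n$, Lemma~\ref{lem:chain} gives $\Phi(e_{nj})=0$, as required.
For $j\leq i<n$, write $\Phi(e_{ij})=t_{ij}e_{i+1,j+1}$.
By~\eqref{eq:graphs}, the subalgebra $\Gamma$ contains the products
\begin{align*}
(t_{jj}e_{j+1,j+1},\,e_{jj})^2&=(t_{jj}^2e_{j+1,j+1},\,e_{jj}),\\
(e_{j+1,i+1},\,e_{ji})\,(t_{ij}e_{i+1,j+1},\,e_{ij})&=(t_{ij}e_{j+1,j+1},\,e_{jj}),\quad j<i.
\end{align*}
They lie in $A_0\times A_0$, so~\eqref{eq:graphs} yields $t_{jj}^2=t_{jj}$ and $t_{ij}=t_{jj}$.
As $t_{jj}\neq0$, all $t_{ij}$ equal~$1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}b]
Solving the definitions of the nilpotent operators $\Phi$ and $\Psi$ for $R$, we find
$$
R=\Phi+\Phi^2+\ldots\ \text{ on }A_0,\qquad R=-(\id+\Psi+\Psi^2+\ldots)\ \text{ on }A_1.
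$$
By Lemma~\ref{lem:shifts}, these are the two lines of~\eqref{eq:B1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aguiar}
M.~Aguiar, Infinitesimal Hopf algebras, Contemp. Math. 267 (2000), 1--29.

\bibitem{Atkinson}
F.\,V.~Atkinson, Some aspects of Baxter's functional equation, J. Math. Anal. Appl. 7 (1963), 1--30.

\bibitem{Baxter}
G.~Baxter, An analytic problem whose solution follows from a simple algebraic identity, Pacific J. Math. 10 (1960), 731--742.

\bibitem{BGP}
P.~Benito, V.~Gubarev, A.~Pozhidaev, Rota---Baxter operators on quadratic algebras, Mediterr. J. Math. 15 (2018); arXiv:1801.07037.

\bibitem{Chernoff}
P.\,R.~Chernoff, Representations, automorphisms, and derivations of some operator algebras, J. Funct. Anal. 12 (1973), 275--289.

\bibitem{M3}
M.~Goncharov, V.~Gubarev, Rota---Baxter operators of nonzero weight on the matrix algebra of order three, Linear Multilinear Algebra 70 (2022), 1055--1080.

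\bibitem{Fields}
V.~Gubarev, Rota---Baxter operators on a sum of fields, J. Algebra Appl. 19 (2020), 2050118.

\bibitem{Unital}
V.~Gubarev, Rota---Baxter operators on unital algebras, Mosc. Math. J. 21 (2021), 325--364; arXiv:1805.00723.

\bibitem{Spectrum}
V.~Gubarev, Spectrum of Rota---Baxter operators, arXiv:2006.02654.

\bibitem{M3Zero}
V.~Gubarev, Rota---Baxter operators of weight zero on the matrix algebra of order three without unit in kernel, arXiv:2412.00825.

\bibitem{Extremal}
V.~Gubarev, Extremal Rota---Baxter operators on matrix algebras, arXiv:2609.05647.

\bibitem{Guo}
L.~Guo, An Introduction to Rota---Baxter Algebra, International Press, Somerville, MA, 2012.

\bibitem{Meshulam}
R.~Meshulam, On the maximal rank in a subspace of matrices, Quart. J. Math. Oxford (2) 36 (1985), 225--229.

\bibitem{Miller}
J.\,B.~Miller, Some properties of Baxter operators, Acta Math. Acad. Sci. Hungar. 17 (1966), 387--400.

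\bibitem{OP}
O.~Ogievetsky, T.~Popov, $R$-matrices in rime, Adv. Theor. Math. Phys. 14 (2010), 439--505; arXiv:0704.1947.

\bibitem{ZGZ}
Y.~Zhang, X.~Gao, J.~Zheng, Weighted infinitesimal unitary bialgebras on matrix algebras and weighted associative Yang---Baxter equations, arXiv:1811.00842.

\end{thebibliography}
\end{document}
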